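\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title{Large gaps between almost primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Denote by $G_r(X)$ the largest number of consecutive integers in $[1,X]$ each of which has more than $r$ distinct prime factors. We show that
\[
G_2(X)\gg \frac{\log X\log_2X\log_4X}{\log_3X},\qquad G_3(X)\gg \log X\log_3X,
\]
where $\log_j$ is the $j$-fold logarithm. This answers a question of Erd\H{o}s on integers with at most two prime factors, as well as its analogue for three. We also find $\gg \log X\log_3X/(\log_2X)^2$ consecutive integers $n\in[X,2X]$ with more than $\log_2 n$ prime factors, which exceeds the Chinese remainder bound by an unbounded factor.
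\end{abstract}

\section{Introduction}

Write $\omega(n)$ for the number of distinct prime factors of $n$, and call $n$ an $r$-almost prime if $\omega(n)\le r$. Counting factors with multiplicity gives a smaller set, so our lower bounds for gaps hold under either convention. For fixed $r$, Landau's theorem states that
\begin{equation}\label{landau}
|\{n\le X:\omega(n)\le r\}|\sim\frac{X(\log_2X)^{r-1}}{(r-1)!\,\log X}.
\end{equation}
The average gap therefore has order $\log X$ for the primes and is $o(\log X)$ when $r\ge2$. Westzynthius \cite{Wes} showed that gaps between primes can exceed any multiple of $\log X$. Stronger estimates were found by Erd\H{o}s \cite{Er35}, by Rankin \cite{Ran} and by Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT}. A recent preprint of OpenAI \cite{OAI} gives the following bound.

\begin{theorem}
For large $X$, the largest gap between primes up to $X$ is
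\[
\gg\frac{\log X(\log_2X)^2\log_4X}{(\log_3X)^2}.
\]
\end{theorem}

Less is known when $r\ge 2$. Let $G_r(X)$ be the largest number of consecutive integers in $[1,X]$ none of which is an $r$-almost prime. The Erd\H{o}s--Rankin construction gives only $G_r(X)\gg\log X(\log_3X)^{2-r}$. Erd\H{o}s asked whether the gaps between integers with at most two prime factors can exceed any multiple of $\log X$; see \cite[Problem 1139]{Bl}. Our main result answers this question quantitatively and extends the answer to three prime factors.

\begin{theorem}
For large $X$,
\[
G_2(X)\gg \frac{\log X\log_2X\log_4X}{\log_3X},
\]
and for every fixed $r\ge3$,
\[
G_r(X)\gg_r\log X(\log_3X)^{4-r}.
\]
In particular, $G_2(X)/\log X$ and $G_3(X)/\log X$ tend to infinity.
\end{theorem}

Erd\H{o}s's question is close to his problem of covering an interval twice by residue classes \cite[Problem 689]{Bl}. We recall unrefereed proposals on that site for a qualitative answer by this route when $r=2$, but we have not checked them. We know of no earlier proof that $G_3(X)/\log X$ is unbounded. For $r\ge4$ our method does not decide the corresponding question.

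One can also let $r$ grow. Erd\H{o}s \cite{Er37} proved that the integers with $\omega(n)>\log_2n$ have density $1/2$, and he asked for the longest run of them in $[X,2X]$. The lower bound recorded in \cite[Problem 452]{Bl} is $(1+o(1))\log X/(\log_2X)^2$, which comes from the Chinese remainder theorem. We do not determine the true order, but we show that it is larger.

\begin{theorem}
For large $X$, the interval $[X,2X]$ contains
\[
\gg\frac{\log X\log_3X}{(\log_2X)^2}
\]
consecutive integers $n$ with $\omega(n)>\log_2n$.
\end{theorem}

The work closest to Theorem 2 is \cite[Proposition 1.2]{OAI}, together with its extension by Radomskii \cite[Lemma 3.1]{Rad}. There a translation of size $e^{O(x)}$ supplies one new prime factor to each of $\gg x$ integers, whereas the Chinese remainder theorem handles only $O(x/\log x)$ of them. We borrow the device of squaring a truncated product of divisor sums. Our new ingredient is a choice of factors which supplies \emph{two} new primes to each of $\gg x\log_2x/\log x$ integers. Without it every bound in Theorem 2 would lose a factor $\log_3X$, and for $r=3$ we would not get past $\log X$.

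For Theorem 3 we use random sets of primes, as Kalmynin and Konyagin \cite{KK} did for gaps between sums of two squareful numbers. They fix one realization and solve the resulting congruences. We average over all realizations, and this gives an integer much smaller than the product of the chosen primes.

\section{Proof of Theorem 2}

In this section $r\ge2$ is fixed, implied constants may depend on $r$, and $x$ is large. Put
\[
Q=\prod_{p\le x}p,\qquad \ell=\log_2x.
\]
We need two lemmas. The first is the Erd\H{o}s--Rankin construction \cite{Er35,Ran}, with a count of the integers that it covers only a few times.

\begin{lemma}
Let $x/\log x\le y\le x\log x$. Given a class $b$ modulo $Q$, let $N_j$ be the number of integers $1\le s\le y$ such that exactly $j$ primes $p\le x$ divide $b+s$. Then $b$ can be chosen so that
\[
N_0\ll\frac{y\ell^2}{(\log x)^2\log\ell},\qquad N_j\ll\frac{y\ell^{j-1}}{\log x}\quad(1\le j<r).
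\]
\end{lemma}

\begin{proof}
Set $u=6\ell/\log\ell$ and $z=x^{1/u}$, and call the primes in $(\log x,z]$ medium. By Mertens' theorem,
\[
\sigma:=\prod_{p\text{ medium}}\left(1-\frac1p\right)\asymp\frac{\ell^2}{\log x\log\ell}.
\]
Choose $b$ uniformly and independently modulo each medium prime, and take $b\equiv0$ modulo every other prime $p\le x$. For fixed $s$ and $i<r$, the probability that exactly $i$ medium primes divide $b+s$ is $O(\sigma\ell^i)$. Let $A_i$ count the $s\le y$ that are divisible by exactly $i$ non-medium primes $p\le x$. Then
\begin{equation}\label{ENj}
\E N_j\ll\sigma\sum_{i=0}^jA_i\ell^{j-i}.
\end{equation}
We claim that
\begin{equation}\label{Ai}
A_0\ll\frac y{\log x},\qquad A_i\ll\frac{y\ell^{i-1}}{\sigma\log x}\quad(1\le i<r).
\end{equation}

Suppose first that $s$ has a prime factor above $x$. Its cofactor is then less than $\log x$. There are $O(y\ell/\log x)$ such $s$, and only the primes among them are counted by $A_0$. Since $\sigma\ell\ll1$, this contribution agrees with \eqref{Ai}.

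Write every other $s$ as $mm'$, where $m$ is the largest divisor composed of medium primes. Put $\eta=\log u/\log z$, so that $\eta=o(1)$. Convexity gives $p^\eta-1\le u\log p/\log z$ for $p\le z$, and hence $\sum_{p\le z}p^{\eta-1}\le\ell+O(u)$. As $u\log u\sim6\ell$, the number of $s$ with $m>\sqrt y$ is at most
\[
y^{1-\eta/2}\prod_{p\le z}(1-p^{\eta-1})^{-1}
\ll y\exp\left(-\left(\tfrac12+o(1)\right)u\log u+\ell+O(u)\right)\ll\frac y{\log x}.
\]
Now let $m\le\sqrt y$. If $i=0$, then $m'=1$, which leaves at most $\sqrt y$ values of $s$. If $i\ge1$, then $\omega(m')=i$, so by \eqref{landau} there are $O(y\ell^{i-1}/(m\log x))$ choices of $m'$. The sum of $1/m$ is at most $1/\sigma$, and \eqref{Ai} follows.

By \eqref{ENj} and \eqref{Ai}, the stated bounds hold for the expectations $\E N_j$. By Markov's inequality, some $b$ satisfies $N_j\le2r\,\E N_j$ for all $j<r$ at once.
\end{proof}

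The second lemma supplies the missing prime factors. Define the cost of $a$ new factors by
\[
\kappa(1)=1,\qquad\kappa(2)=\frac{\log x}{\ell},\qquad\kappa(a)=\log x\quad(a\ge3).
\]

\begin{lemma}
There is $\delta=\delta(r)>0$ with the following property. Let $S$ be a set of integers in $[1,x^2]$, and let the numbers $a_s\in\{1,\dots,r\}$, $s\in S$, satisfy
\[
\sum_{s\in S}\kappa(a_s)\le\delta x.
\]
Then for every integer $b$ there is an integer $1\le t\le e^x$ such that, for each $s\in S$, at least $a_s$ distinct primes from $(x^3,e^{\sqrt x}]$ divide $b+Qt+s$.
\end{lemma}

\begin{proof}
Let $k=|S|$. We may assume that $1\le k\le x$. Put
\[
H=\lfloor\tfrac12\log x\rfloor,\qquad w_h=x^{3\cdot2^h}\quad(0\le h\le H),
\]
so that $w_H\le e^{\sqrt x}$. In this proof $p$ runs over the primes in $(w_0,w_H]$, and $d$ runs over squarefree products of these primes.

\medskip
\emph{An independent model.} Let $\xi_{s,p}$ be independent random variables with values in $\{0,1\}$ and means $\pi_p=1/(p-k+1)$. Write $\|\cdot\|$ for the $L^2$ norm on this probability space. Let $\mathcal E$ be the event that $\sum_s\xi_{s,p}\le1$ for every $p$.

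Conditionally on $\mathcal E$, different primes remain independent. Since $\pi_p/(1-\pi_p)=1/(p-k)$, each $\xi_{s,p}$ has conditional mean $1/p$. Also, $p$ divides neither $Q$ nor a nonzero difference of elements of $S$. Thus the conditional law of $(\xi_{s,p})$ is exactly the law of
\begin{equation}\label{true}
\xi_{s,p}(t)=\ind_{p\mid b+Qt+s}
\end{equation}
when $t$ is uniform modulo $\prod p$.

\medskip
\emph{The factor for one shift.} Fix $s$ and omit it from the notation. Let $\nu_h=\sum_{p\le w_h}\xi_p$. Mertens' theorem gives $\E\nu_h=h\log2+o(1)$, uniformly in $h$. Define
\[
C=\sum_{h=1}^Hh^{1-a},\qquad c_h=\frac{h^{1-a}}C,\qquad g=\sum_{h=1}^Hc_h\ind_{\nu_h\ge a}.
\]
Then $\ind_{\nu_1\ge a}\le g\le\ind_{\nu_H\ge a}$. The law of $\nu_1$ tends to the Poisson law with mean $\log2$, so $\|g\|\gg1$. Expand $g=\sum_d\widehat g(d)\chi_d$ in the orthonormal basis
\[
\chi_d=\prod_{p\mid d}\frac{\xi_p-\pi_p}{\sqrt{\pi_p(1-\pi_p)}}.
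\]
The main estimate is
\begin{equation}\label{energy}
\sum_d\widehat g(d)^2\log d\ll\kappa(a).
\end{equation}

To prove it, let $\partial_pg$ be the value of $g$ at $\xi_p=1$ minus its value at $\xi_p=0$. By orthogonality,
\[
\sum_{d:\,p\mid d}\widehat g(d)^2=\pi_p(1-\pi_p)\|\partial_pg\|^2.
\]
If $\nu_h'$ denotes $\nu_h$ with the prime $p$ left out, then
\[
\partial_pg=\sum_{h:\,w_h\ge p}c_h\ind_{\nu'_h=a-1}.
\]
For $h\le h'$, the event $\nu'_h=\nu'_{h'}=a-1$ means that exactly $a-1$ of the remaining variables with index up to $w_{h'}$ are nonzero, and that all their indices are at most $w_h$. Its probability is $O(h^{a-1}2^{-h'})$. The sequence $c_h$ is non-increasing, so summing over $h'$ gives
\[
\|\partial_pg\|^2\ll\sum_{h:\,w_h\ge p}c_h^2h^{a-1}2^{-h}.
\]
Since $\sum_{p\le w_h}\pi_p\log p\ll2^h\log x$, the left side of \eqref{energy} is
\[
\ll\log x\sum_{h=1}^Hc_h^2h^{a-1}=\frac{\log x}C.
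\]
We have $C\asymp\log x$ for $a=1$, $C\asymp\ell$ for $a=2$, and $C\ge1$ in all cases. This proves \eqref{energy}.

Next write $g=\sum_d\lambda_d\prod_{p\mid d}\xi_p$. M\"obius inversion gives $|\lambda_d|\le2^{\omega(d)}$. Let $g^*$ be the part of this sum with $\omega(d)\le J:=\lfloor(\log x)^2\rfloor$. Then $g^*=g$ whenever $\nu_H\le J$. In particular,
\begin{equation}\label{vanish}
g^*=0\quad\text{whenever }\nu_H<a.
\end{equation}
In general $|g-g^*|\le3^{\nu_H}\ind_{\nu_H>J}$, so
\[
\|g-g^*\|^2\le2^{-J}\,\E18^{\nu_H}\le2^{-J}\exp(17\,\E\nu_H)\le x^{-10}.
\]
The function $g^*$ is a combination of those $\chi_d$ with $\log d\le J\sqrt x\le x^{2/3}$. Therefore
\begin{equation}\label{tail}
\sum_{\log d>x^{2/3}}\widehat g(d)^2\le x^{-10}.
\end{equation}

\medskip
\emph{The product and its truncation.} Restore the index $s$, and put
\[
F=\prod_{s\in S}g_s,\qquad F_s=\prod_{s'\ne s}g_{s'}.
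\]
The products $\prod_s\chi_{s,d_s}$ form an orthonormal basis. Call $\prod_sd_s$ the level of such a product, and let $\Pi$ be the orthogonal projection onto the span of those with level at most $e^{x/20}$.

Let $Z_s$ be independent random variables, where $Z_s=\log d$ with probability $\widehat g_s(d)^2/\|g_s\|^2$. Then
\[
\frac{\|F-\Pi F\|^2}{\|F\|^2}=\PP\Big(\sum_sZ_s>\frac x{20}\Big).
\]
By \eqref{energy}, we have $\sum_s\E Z_s\le x/100$ if $\delta$ is small enough. By \eqref{tail}, the probability that some $Z_s$ exceeds $x^{2/3}$ is $O(x^{-9})$. For $Z_s'=\min(Z_s,x^{2/3})$ we have
\[
\E\exp(x^{-2/3}Z_s')\le1+2x^{-2/3}\E Z_s,
\]
and so $\PP(\sum_sZ_s'>x/20)\le\exp(-0.03x^{1/3})$. It follows that $\|F-\Pi F\|\ll x^{-4}\|F\|$. The same argument applies to each $F_s$.

Define $R=\Pi F$ and $R_s=g_s^*\,\Pi F_s$. The two factors of $R_s$ are independent and $\|g_s\|\gg1$, so
\begin{equation}\label{close}
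\|R-F\|\ll x^{-4}\|F\|,\qquad\|R_s-F\|\ll x^{-4}\|F\|.
\end{equation}
Moreover, $0\le g_s\le1$ implies $\E(F^2\xi_{s,p}\xi_{s',p})\ll\pi_p^2\|F\|^2$ for $s\ne s'$. Hence
\[
\E\big(F^2(1-\ind_{\mathcal E})\big)\ll k^2\sum_p\pi_p^2\,\|F\|^2\ll x^{-1}\|F\|^2.
\]
Together with \eqref{close}, this shows that the polynomial
\[
\Phi=R^2-\sum_{s\in S}(R-R_s)^2
\]
satisfies $\E(\Phi\ind_{\mathcal E})=(1+o(1))\|F\|^2$. In particular,
\begin{equation}\label{positive}
\E(\Phi\mid\mathcal E)\ge\tfrac12\|F\|^2.
\end{equation}

\medskip
\emph{Return to the integers.} The polynomials $R$ and $R_s$ involve only basis elements of level at most $D=e^{x/19}$, with coefficients of absolute value at most $2\|F\|$. All our primes exceed $k$, so there are at most $m$ basis elements of any given level $m$. When one of them is expanded into monomials in the $\xi_{s,p}$, the absolute values of its coefficients sum to at most $m$. The corresponding sum for $R$ or $R_s$ is thus at most $2D^3\|F\|$, and for $\Phi$ it is $O(xD^6\|F\|^2)$.

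Now make the substitution \eqref{true}. Each monomial becomes either zero or the indicator of one residue class of $t$. Its mean over $1\le t\le e^x$ therefore differs from its mean over a full period by $O(e^{-x})$. As $xD^6=o(e^x)$, inequality \eqref{positive} gives a $t$ in this range at which $\Phi>0$.

Suppose that for some $s$ fewer than $a_s$ of our primes divide $b+Qt+s$. Then $R_s=0$ at this $t$ by \eqref{vanish}, which forces $\Phi\le0$. This contradiction proves the lemma.
\end{proof}

It remains to combine the two lemmas.

\begin{proof}[Proof of Theorem 2]
Put $x=\frac13\log X$, let $c=c(r)>0$ be small, and set
\[
y=\frac{cx\log x\log\ell}{\ell}\quad\text{if }r=2,\qquad y=cx\ell^{4-r}\quad\text{if }r\ge3.
\]
Take the class $b$ given by Lemma 1, and let $j(s)$ be the number of primes $p\le x$ dividing $b+s$. Let $S$ consist of the integers $1\le s\le y$ with $j(s)<r$, and put $a_s=r-j(s)$. For $r=2$,
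\[
\sum_{s\in S}\kappa(a_s)=N_1+\frac{\log x}\ell N_0\ll\frac{y\ell}{\log x\log\ell}=cx.
\]
For $r\ge3$,
\[
\sum_{s\in S}\kappa(a_s)=N_{r-1}+\frac{\log x}\ell N_{r-2}+\log x\sum_{j=0}^{r-3}N_j\ll y\ell^{r-4}=cx.
\]
The implied constants do not depend on $c$, so Lemma 2 applies once $c$ is small enough.

Call $n\le X$ exceptional if $\omega(n)\le r$ and no prime factor of $n$ exceeds $e^{\sqrt x}$. There are at most $(5xe^{\sqrt x})^r\le e^{x/2}$ exceptional integers. Hence $[1,X]$ contains a block of $\gg e^{5x/2}$ consecutive integers with no exceptional member. Represent the class $b$ by one of the first $Q$ integers of this block, and take the $t$ given by Lemma 2.

Since $Q=e^{(1+o(1))x}$, all the numbers $b+Qt+s$ with $1\le s\le y$ lie in the block. Each of them has at least $r$ distinct prime factors up to $e^{\sqrt x}$ and is not exceptional, so it has more than $r$ distinct prime factors in all. Thus $G_r(X)\ge\lfloor y\rfloor$, which is the required bound in both cases.
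\end{proof}

\section{Proof of Theorem 3}

Let $y$ be a large integer, and put
\[
L=\lfloor\tfrac12\log_2y\rfloor,\qquad K=\left\lceil\frac{16y\log y}L\right\rceil,\qquad\rho_j=\exp\big(2^j\sqrt{\log y}\big)\quad(1\le j\le L).
\]
Then $\rho_{j+1}=\rho_j^2$ and $\rho_L=y^{o(1)}$. Let $\mathcal P_j$ be the set of primes in $(\rho_jy,2\rho_jy]$. These sets are disjoint and lie in $(2y,y^2)$. The prime number theorem gives $|\mathcal P_j|\gg\rho_jy/\log y$. For large $y$ we therefore have
\begin{equation}\label{pools}
\frac K{|\mathcal P_j|}\le\rho_j^{-1/2},\qquad\prod_{i\le j}(1+3\rho_i)\le4^j\rho_j^2\le\rho_j^3.
\end{equation}

Choose a $K$-element subset of each $\mathcal P_j$, uniformly and independently, and let $\mathcal D$ be the union of these subsets. The product of the primes in $\mathcal D$ exceeds $y^{KL}$. The next lemma shows that, on average, suitable functions modulo these primes behave independently on intervals of length only $y^{O(K)}$. We write $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ now denotes the distance from $\alpha$ to the nearest integer.

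\begin{lemma}
For every $j\le L$ and $q\in\mathcal P_j$, let $f_q(n)=\sum_{c\bmod q}\widehat f_q(c)e(cn/q)$ satisfy
\[
\max_c|\widehat f_q(c)|\le1,\qquad\sum_c|\widehat f_q(c)|\le3\rho_j.
\]
If $I$ is a block of at least $y^{100K}$ consecutive integers, then
\[
\Bigg|\E\frac1{|I|}\sum_{n\in I}\prod_{q\in\mathcal D}f_q(n)-\E\prod_{q\in\mathcal D}\widehat f_q(0)\Bigg|\le e^{-K}.
\]
\end{lemma}

\begin{proof}
Expand the product. A term is specified by a set $U\subset\mathcal D$ and nonzero residues $c_q$ for $q\in U$, and its frequency is $\alpha=\sum_{q\in U}c_q/q$. The empty set gives the main term. For every other term, the mean over $I$ has absolute value at most
\[
\min\left(1,\frac1{|I|\,\|\alpha\|}\right)\prod_{q\in U}|\widehat f_q(c_q)|.
\]
By \eqref{pools}, the terms with $\|\alpha\|>y^{-50K}$ contribute at most $\rho_L^{3K}y^{-50K}\le y^{-K}$.

Consider a term with $U\ne\emptyset$ and $\|\alpha\|\le y^{-50K}$. The reduced denominator of $\alpha$ is $\prod_{q\in U}q\le y^{2|U|}$, so $|U|\ge25K$. Let $U_1$ consist of the $10K$ largest primes of $U$, and let $U_0=U\setminus U_1$.

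The set $U_0$ and its residues determine $U_1$ and its residues, independently of $\mathcal D$. Indeed, two different choices would give fractions $\sum_{q\in U_1}c_q/q$ that are distinct modulo $1$ and have denominators at most $y^{20K}$. Their distance modulo $1$ would be at least $y^{-40K}$, while the condition on $\alpha$ makes it at most $2y^{-50K}$.

Group these terms according to the index $j$ for which $\min U_1\in\mathcal P_j$. Given that certain other primes belong to $\mathcal D$, a prime of $\mathcal P_i$ does so with probability at most $K/|\mathcal P_i|$. By \eqref{pools},
\[
\PP(U\subset\mathcal D)\le\rho_j^{-5K}\,\PP(U_0\subset\mathcal D).
\]
Also $U_0\subset\mathcal P_1\cup\dots\cup\mathcal P_j$. Bound the coefficients belonging to $U_1$ by $1$, and sum over $U_0$ and its residues. The expected contribution of the group is at most
\[
\rho_j^{-5K}\sum_{U_0}\PP(U_0\subset\mathcal D)\prod_{q\in U_0}\sum_{c\ne0}|\widehat f_q(c)|
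\le\rho_j^{-5K}\prod_{i\le j}(1+3\rho_i)^K\le\rho_j^{-2K}.
\]
Finally, $y^{-K}+\sum_j\rho_j^{-2K}\le e^{-K}$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Take $y=\lfloor c_0\log X\log_3X/(\log_2X)^2\rfloor$, where $c_0>0$ is a small absolute constant. Then
\[
K\log y\ll\frac{y(\log y)^2}{\log_2y}\ll c_0\log X,
\]
so Lemma 3 applies to the set $I$ of integers in $[X,3X/2]$.

For $q\in\mathcal P_j$ define
\[
\varphi_q(n)=\frac q{y^2}\,\big|\{(u,v)\in\{1,\dots,y\}^2:\ q\mid n+u-v\}\big|.
\]
Its Fourier coefficients are $|y^{-1}\sum_{u\le y}e(cu/q)|^2$. They lie in $[0,1]$, the one at $c=0$ equals $1$, and their sum is $\varphi_q(0)=q/y\le2\rho_j$. By Lemma 3, the non-negative weight $W(n)=\E\prod_{q\in\mathcal D}\varphi_q(n)$ satisfies
\begin{equation}\label{mass}
\frac1{|I|}\sum_{n\in I}W(n)\ge\frac12.
\end{equation}

Fix an integer $1\le s\le y/2$, and put
\[
f_q(n)=\varphi_q(n)\left(1-\tfrac12\ind_{q\mid n+s}\right)=\varphi_q(n)-\frac{q(y-s)}{2y^2}\ind_{q\mid n+s}.
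\]
Since $0\le f_q\le\varphi_q$, all Fourier coefficients of $f_q$ have absolute value at most $1$. The second expression shows that these absolute values sum to at most $3\rho_j$, and that $0\le\widehat f_q(0)\le1-1/(4y)$. Furthermore,
\[
\prod_{q\in\mathcal D}f_q(n)\ge2^{-\omega(n+s)}\prod_{q\in\mathcal D}\varphi_q(n).
\]
A second application of Lemma 3 gives
\[
\frac1{|I|}\sum_{n\in I}W(n)2^{-\omega(n+s)}\le\exp\left(-\frac{KL}{4y}\right)+e^{-K}\le2y^{-4}.
\]
Summing over $s$ and comparing with \eqref{mass}, we find $n\in I$ such that
\[
\sum_{1\le s\le y/2}2^{-\omega(n+s)}\le2y^{-3}.
\]
As $\log y\sim\log_2X$, this gives $\omega(n+s)\ge4\log y>\log_2(2X)$ for every $1\le s\le y/2$. These $\lfloor y/2\rfloor$ consecutive integers lie in $[X,2X]$, and the theorem follows.
\end{proof}

\end{document}
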